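# Exact scaling bounds on soft QGP signatures in relativistic lead, xenon and oxygen collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** EPOS4 simulations suggest that transverse-momentum ($p_{\rm T}$) fluctuations and elliptic flow evolve smoothly from Pb–Pb to O–O collisions, and that the O–O anisotropy comes mostly from fluctuations. Exact relations behind these trends are derived here, with no expansion in the fluctuations. For an arbitrary event generator, and at every impact parameter, the fluctuations of both observables are bounded from below by a mean response and a property of the nuclear ground state. For closed-shell nuclei and entropy deposition that follows a linear strain of the nuclei, the size and shape of the fireball factorize exactly in every multiplicity class. For O–O this gives $\Pr(\varepsilon_2>r)\ge(1-r^2)^{23}$, and hence the optimal bound $\varepsilon_2\{2\}\ge0.204$ at all centralities. The averaged binary-collision overlap never has an ellipticity above 0.174. Explicit bounds are given for all three systems, and a finite nucleon–nucleon range is treated exactly in the wounded-nucleon model.

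## I. INTRODUCTION

The quark–gluon plasma (QGP) made in a nuclear collision is observed only through the hadrons it leaves behind. Among the soft hadrons, the mean transverse momentum of an event, $[p_{\rm T}]$, reflects the initial size of the fireball [1]. The elliptic flow $v_2$ reflects its ellipticity $\varepsilon_2$ [2]. Comparing nuclei of different mass number $A$ tests whether the same mechanism operates in large and small systems.

Fluctuations of $[p_{\rm T}]$ have been measured in Pb–Pb and Xe–Xe collisions [3]. Blaizot and Ollitrault [4], following Zakharov [5], related them to nuclear zero-point motion and found a scaling as $A^{-2/3}$. Their argument applies at zero impact parameter and linearizes a particular deposition law. Fan and Borghini [6] studied the corresponding correlations in $^{16}$O.

Anisotropic flow has been measured in O–O collisions [7], and hydrodynamic simulations attribute $v_2$ there mainly to fluctuations [8]. For head-on collisions, $\langle\varepsilon_2^2\rangle$ has been expressed at leading order through the nuclear two-body density [9]. The full distribution is known for independent Gaussian sources, where it is the Power or Elliptic Power law [2,10].

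Malik *et al.* [11] studied all three systems with EPOS4. They found a smooth system-size evolution of the $p_{\rm T}$ correlator and a nearly flat $v_2\{2\}\approx0.06$–$0.07$ in O–O, which they interpreted as fluctuation driven. These conclusions rest on trends in one generator.

In this work, exact relations are derived that hold at finite $A$, away from head-on collisions, and for whole classes of models. The method is to strain the entire collision geometry. It uses the Cramér–Rao inequality [12], its quantum form [13], and the strain coordinates of the symplectic shell model [14]. No simulation is used.

Section II defines the models and evaluates the nuclear input. Section III treats centrality, $p_{\rm T}$ fluctuations and elliptic flow. Section IV collects the conclusions and their limits.

## II. COLLISION MODEL

An event starts from $Z=(X,Y,\mathbf b)$. Here $X$ and $Y$ list the transverse nucleon positions about the two nuclear centres, and $\mathbf b$ is the impact parameter. The nuclei are drawn independently from a density $p(X)$ of $A-1$ Jacobi vectors. Everything that follows is a random map from $Z$ to the final state. Symmetry under rotations and reflections is assumed, as are finite variances and the right to differentiate averages under the integral.

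Let $M$ be the $2\times2$ covariance matrix of the initial entropy profile. Then

$$R^2={\rm tr}\,M,\qquad \varepsilon_x+i\varepsilon_y=-\frac{M_{xx}-M_{yy}+2iM_{xy}}{R^2},\tag{1}$$

and $\varepsilon_2=|\varepsilon_x+i\varepsilon_y|$. The corresponding tensor of the two nuclei is $S=\sum_{\mathbf r\in X,Y}\mathbf r\,\mathbf r^{\rm T}$.

Three kinds of model are considered.

1. **An arbitrary generator**, such as EPOS4 with or without UrQMD.
2. **Covariant deposition.** A linear map $Z\to gZ$ sends $M\to gMg^{\rm T}$ and does not change whether an interaction occurs.
3. **The wounded-nucleon model.** Pairs collide independently with probability $\Pi(r)=\Pi_0e^{-r^2/2B}$. Each participant deposits a Gaussian of width $w$ with an independent random weight.

The second class contains local laws $s=f(t_A,t_B)$ whose thickness functions transform as densities. Every such law is covariant under shear, including one with a core–corona threshold. If $f$ is homogeneous of degree one, as in the TRENTo family [15], the law is covariant under all $g$ and the total entropy is invariant. The idealization is that the nucleon profile and collision range follow the strain, for example by having covariances proportional to $S$. The third model keeps both fixed.

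Take $g=e^{\theta\lambda_j}$, with $\lambda_0=\mathbb 1$ for dilation and the Pauli matrices $\lambda_1=\sigma_z$, $\lambda_2=\sigma_x$ for the two shears. The strained nucleus has density $p_\theta(X)=p(g^{-1}X)/(\det g)^{A-1}$. Define

$$\psi_j=\partial_\theta\ln p_\theta\big|_{\theta=0},\qquad \nu=\tfrac14\langle\psi_1^2\rangle=\tfrac14\langle\psi_2^2\rangle,\qquad \nu_0=\tfrac14\langle\psi_0^2\rangle.\tag{2}$$

Each $\psi_j$ has zero mean. The numbers $4\nu$ and $4\nu_0$ are Fisher informations, and only upper bounds on them are needed.

*Woods–Saxon nuclei.* Let the nucleons be independent, with density proportional to $\rho=[1+e^{(r-R_A)/a}]^{-1}$. Fisher information is additive. Projection and recentring commute with the strain and can only reduce it.

For one nucleon, with $U=(1-\rho)/a$, one has $\psi_1=(x^2-y^2)U/r$ and $\psi_0=(x^2+y^2)U/r-2$. Angular averaging gives

$$\langle\psi_1^2\rangle=\tfrac4{15}\langle r^2U^2\rangle,\qquad \langle\psi_0^2\rangle=\tfrac8{15}\langle r^2U^2\rangle-4.$$

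Now $\int r^4\rho U^2dr=(2a)^{-1}\int r^4\,d(1-\rho)^2$, and extending this integral to negative $r$ increases it. In the variable $(r-R_A)/a$, the distribution function $(1-\rho)^2$ has moment generating function $(1+z)\pi z/\sin\pi z$. Its first four moments are $1$, $\pi^2/3$, $\pi^2$ and $7\pi^4/15$. The normalization obeys $\int_0^\infty r^2\rho\,dr\ge(R_A^3+\pi^2a^2R_A)/3$. With $k=R_A/a$, it follows that

$$\nu\le\nu_{\rm WS}=\frac A{10}\,\frac{k^4+4k^3+2\pi^2k^2+4\pi^2k+7\pi^4/15}{k^3+\pi^2k},\qquad \nu_0\le2\nu_{\rm WS}-A.\tag{3}$$

The EPOS4 parameters $R_A=(1.12A^{1/3}-0.86A^{-1/3})$ fm and $a=0.54$ fm [16] are used, with no minimum distance between nucleons.

*Quantum nuclei.* Strains act on the wave function $\Psi$ through $D_1=\sum(x\partial_x-y\partial_y)$ and $D_0=\sum(x\partial_x+y\partial_y+1)$, summed over Jacobi vectors. Since $\partial_\theta p_\theta=-2\,{\rm Re}\int dz\,\Psi^\dagger D_j\Psi$, the Cauchy–Schwarz inequality gives $\nu\le\|D_1\Psi\|^2$ and $\nu_0\le\|D_0\Psi\|^2$.

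For local forces and $Q=\sum(x^2-y^2)$, one has $[H,Q]=-(2\hbar^2/m_N)D_1$. In terms of the energy moments $m_1=2\hbar^2A\langle r_\perp^2\rangle/m_N$ and $m_2=\|[H,Q]\Psi\|^2$ of the quadrupole strength,

$$\nu\le\frac{m_NA\langle r_\perp^2\rangle}{2\hbar^2}\,\frac{m_2}{m_1}.\tag{4}$$

A *shell-model nucleus* will mean any unpolarized oscillator state with the smallest number $N$ of quanta allowed by the Pauli principle. Arbitrary configuration mixing is permitted. The unit of length is chosen so that $x=\alpha_x+\alpha_x^\dagger$.

Then $D_{0,1}=(L-L^\dagger)/2$ with $L=\sum(\alpha_x^2\pm\alpha_y^2)$. The operator $L$ preserves antisymmetry and removes two quanta, so $L\Psi=0$. Therefore $\|D_j\Psi\|^2=\frac14\langle[L,L^\dagger]\rangle=A-1+\langle N_\perp\rangle$, where $N_\perp$ counts transverse quanta. This gives

$$\nu,\ \nu_0\le A-1+\tfrac23N.\tag{5}$$

The filled shells hold 12, 300 and 630 quanta in $^{16}$O, $^{129}$Xe and $^{208}$Pb. The valence nucleons add 0, 81 and 144.

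## III. RESULTS

The effect of centrality selection is established first and then applied to the two observables. Table I lists the nuclear input and the resulting bounds for head-on collisions.

**Table I.** Upper bounds on $\nu$ and $\nu_0$, and lower bounds at $b=0$ for covariant deposition. Here $\varepsilon_2\{2\}=\langle\varepsilon_2^2\rangle^{1/2}$, and $\xi$ is the relative standard deviation of $R^2$. Entries are rounded.

| System | Nucleus | $\nu$ | $\nu_0$ | $\varepsilon_2\{2\}$ | $\xi$ |
|---|---|---|---|---|---|
| Pb–Pb | Woods–Saxon | 350 | 491 | 0.053 | 3.19% |
| Xe–Xe | Woods–Saxon | 195 | 260 | 0.071 | 4.38% |
| O–O | Woods–Saxon | 16.6 | 17.2 | 0.238 | 17.0% |
| Pb–Pb | shell model | 723 | 723 | 0.037 | 2.63% |
| Xe–Xe | shell model | 382 | 382 | 0.051 | 3.62% |
| O–O | shell model | 23 | 23 | 0.204 | 14.7% |

### A. Centrality determination and bulk geometry

*Selection by impact parameter.* Reference [11] defines centrality geometrically, as $c=\pi b^2/\sigma_{AA}$. Let $P$ be the probability of an interaction at given $b$; it is set to one at $b=0$. Let $\bar F(\mathbf b)$ be the mean of an observable over interacting events.

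Write $\delta_j\bar F$ for the derivative in $\theta$ when both nuclei and $\mathbf b$ are strained. The chain rule gives, for any generator,

$$\delta_j\bar F={\rm Cov}(F,\Phi_j)+(\lambda_j\mathbf b)\cdot\nabla_{\mathbf b}\bar F,\qquad \Phi_j=\psi_j(X)+\psi_j(Y).\tag{6}$$

The nuclei are independent, and restricting to interacting events raises a second moment by at most a factor $1/P$. Thus $\langle\Phi_0^2\rangle\le8\nu_0/P$ and $\langle\Phi_1^2+\Phi_2^2\rangle\le16\nu/P$.

In the wounded-nucleon model, $M=M_0+w^2\mathbb 1$, where $M_0$ is the weighted covariance of the participant positions. The tensor $M_0$ transforms covariantly if $\Pi$ is strained as well. The cost of straining $\Pi$ is found by a decision-tree argument of the kind used in Ref. [17].

Visit the nucleons in turn. For each one not yet known to be wounded, examine its remaining pairs in order of increasing distance and stop at the first collision. This record determines all participants. Each collision found joins the visited nucleon to its closest colliding partner.

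Straining $\Pi$ adds to $\Phi_j$ the term

$$\sum_{\rm examined}(I-\Pi)\,\frac{\partial_\theta\Pi}{\Pi(1-\Pi)},$$

where $I=0,1$ is the outcome for the pair. Each summand has zero mean given the positions and the earlier outcomes. The sum is therefore uncorrelated with the $\psi_j$, and its variance is the mean of $\sum_{\rm examined}I\,(\partial_\theta\ln\Pi)^2/(1-\Pi)$.

The square $(\partial_\theta\ln\Pi)^2$ equals $r^4/B^2$ for the dilation, and also when summed over the two shears. The fixed range is thus covered by

$$\nu\to\nu+\Delta,\qquad\nu_0\to\nu_0+2\Delta,\qquad \Delta=\Big\langle\sum_{\rm participants}\frac{r_i^4}{16B^2[1-\Pi(r_i)]}\Big\rangle,\tag{7}$$

where $r_i$ is the distance to the closest colliding partner.

Equation (7) involves no approximation. To estimate its size, take the partners to be locally uniform, with $\tau$ collisions per nucleon on average. Each nucleon then contributes at most

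$$\frac14\int_0^1\tau e^{-\tau y}\,\frac{\ln^2(1-y)}y\,dy\le\frac{\pi^2}{12e},$$

where $\tau e^{-\tau y}\le1/(ey)$ was used. This suggests $\Delta\lesssim0.6A$.

*Selection by multiplicity.* Consider covariant deposition and a class of finite cross section that is unchanged by every invertible $g$. For a law of degree one, any cut on the total entropy defines such a class.

Let the nuclei have the oscillator shells $0,\dots,q$ filled, as $^{16}$O does with $q=1$. For each spin and isospin, the wave function is a Gaussian times the determinant of all monomials of degree at most $q$. A transverse linear map preserves the span of these monomials, so it multiplies the determinant by a power of $\det g$. Counting degrees gives

$$p(X)p(Y)=W(Z)\,e^{-{\rm tr}S/2},\qquad W(gZ)=|\det g|^{4N/3}W(Z).$$

For these nuclei, $\nu$ will denote $A-1+2N/3=A(q+2)/2-1$.

Events are sampled uniformly in $d^2b$, so $Z$ consists of $2A-1$ vectors with Lebesgue measure. Write $Z=gu$, where the columns of $g$ are the first two vectors. Then $dZ=|\det g|^{2A-3}d^4g\,du$.

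Membership of the class does not depend on $g$. Fix $u$ and the random numbers of the deposition, and put $G=gS(u)^{1/2}$. Its density is proportional to

$$|\det G|^{2\nu-1}\exp\left(-\tfrac12{\rm tr}\,G^{\rm T}G\right),$$

whatever values were fixed. Covariance gives $M=GKG^{\rm T}$, with $K=S(u)^{-1/2}M(u)S(u)^{-1/2}$. Setting $\Omega=G^{\rm T}G$ proves the factorization:

$$M\ \text{has the eigenvalues of}\ K^{1/2}\,\Omega\,K^{1/2},\quad\text{with }\Omega\text{ independent of }K.\tag{8}$$

Integrating over rotations replaces $d^4G$ by a constant times $d\Omega/\sqrt{\det\Omega}$. Hence $\Omega$ is a Wishart matrix [18] with $2\nu+1$ degrees of freedom. Its trace $T$ and ellipticity vector $\boldsymbol\epsilon$ have the distribution

$$T^{2\nu}e^{-T/2}\,dT\;(1-\epsilon^2)^{\nu-1}\,d^2\epsilon,\tag{9}$$

up to normalization. The deposition law and the centrality enter only through $K$. The factor $\Omega$ is fixed by the nucleus alone and contains its Pauli correlations to all orders.

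### B. Transverse-momentum fluctuations

Let $[p_{\rm T}]$ be the mean of the single-particle distribution of an event, and let $C$ be its relative standard deviation. For independent emission, $C$ is the normalized correlator of Refs. [3,11]. Decays and conservation laws add non-flow terms to the measured correlator, and these are not included in $C$.

Define the mean response to dilation by $\gamma=-\delta_0\ln\bar p_{\rm T}$. Equation (6) becomes

$${\rm Cov}([p_{\rm T}],\Phi_0)=-\bar p_{\rm T}\left(\gamma+2\,\frac{d\ln\bar p_{\rm T}}{d\ln c}\right).$$

The Cauchy–Schwarz inequality then gives, for any generator,

$$C\ge\sqrt{\frac P{8\nu_0}}\;\left|\gamma+2\,\frac{d\ln\bar p_{\rm T}}{d\ln c}\right|.\tag{10}$$

For $F=R^2$ in the second and third models, the response is known: $\delta_0\langle R^2\rangle=2\langle R^2\rangle-4w^2$. Therefore

$$\xi\ge\sqrt{\frac P{2(\nu_0+2\Delta)}}\;\left|1-\frac{2w^2}{\langle R^2\rangle}-\frac{d\ln\langle R^2\rangle}{d\ln c}\right|,\tag{11}$$

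with $w=\Delta=0$ for covariant deposition.

Equality is attained for closed shells at $b=0$ with $M\propto S$. Removing $\mathbf b$ from the derivation of Eq. (9) leaves $2\nu$ degrees of freedom, so that $\xi^2=1/(2\nu)$.

The value inferred from Pb–Pb data at $b=0$ is $\xi=(3.09\pm0.15)\%$, while a linearized Woods–Saxon calculation gives 3.61% [4]. Table I shows that no covariant law, however nonlinear, can bring independent Woods–Saxon nucleons below 3.19%. Such nuclei are not excluded, but their minimum already uses up the inferred value. The shell-model bound of 2.63% leaves room for other fluctuations.

Multiplicity classes can be treated for all three shell-model nuclei. Suppose that a dilation by $\Lambda$ leaves the class unchanged and multiplies $[p_{\rm T}]$ by $\Lambda^{-\gamma}$. This holds with $\gamma=1$ for scale-invariant dynamics, at any viscosity. It holds with $\gamma=3c_s^2$ in the effective description of Ref. [19] at constant sound speed. Both cases assume no cut on $p_{\rm T}$.

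There is no antisymmetric polynomial of degree below $N$. The polynomial part of $\Psi$ is therefore homogeneous, and each of its components of transverse degree $N_\perp$ is annihilated by $\sum\partial_z^2$. These components are eigenstates of the longitudinal oscillator with different energies, so they do not interfere once $z$ is integrated out. Thus $p(X)$ is a Gaussian times a sum of non-negative functions, homogeneous of degrees $2N_\perp$.

Choose one component for each nucleus, and write $Z=\sqrt T\,\hat Z$ with $T={\rm tr}\,S$. At fixed $\hat Z$, the density of $T$ is proportional to $T^{n-1}e^{-T/2}$, where $n=2A-1+N_\perp^X+N_\perp^Y$. Hence $[p_{\rm T}]=T^{-\gamma/2}\hat p$, with $\hat p$ independent of $T$, and

$$\frac{\langle[p_{\rm T}]^2\rangle}{\langle[p_{\rm T}]\rangle^2}=\frac{\Gamma(n)\,\Gamma(n-\gamma)}{\Gamma(n-\gamma/2)^2}\;\frac{\langle\hat p^2\rangle}{\langle\hat p\rangle^2}\ \ge\ 1+\frac{\gamma^2}{4n}.\tag{12}$$

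The last step uses ${\rm Cov}(T^{-\gamma/2},T)=-\gamma\langle T^{-\gamma/2}\rangle$ and ${\rm Var}\,T=4n$.

By convexity of the square, the bound with the largest $n$ survives the sum over components. That value is obtained by making every valence quantum transverse, and it is 1543, 819 and 47 for Pb, Xe and O. In every such class,

$$C_{\rm PbPb}\ge0.0127\,\gamma,\qquad C_{\rm XeXe}\ge0.0174\,\gamma,\qquad C_{\rm OO}\ge0.0729\,\gamma.\tag{13}$$

Oxygen has a single component, so the equality in Eq. (12) holds for the whole class.

### C. Anisotropic flow

Let $V_x+iV_y$ be the elliptic flow vector of an event. By symmetry its mean is $\bar v(b)\,e^{2i\varphi_b}$. In the absence of non-flow, $v_2\{2\}^2=\bar v^2+\sigma_v^2$, where $\sigma_v^2={\rm Var}\,V_x+{\rm Var}\,V_y$. Define the mean response to shear by $\kappa=-\frac14(\delta_1\bar V_x+\delta_2\bar V_y)$.

Take $\mathbf b$ along $x$. The first shear stretches $\mathbf b$, so the last term of Eq. (6) is $b\,d\bar v/db$ for $F=V_x$. The second shear rotates $\mathbf b$, so this term is $2\bar v$ for $F=V_y$. Adding the two identities gives

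$${\rm Cov}(V_x,\Phi_1)+{\rm Cov}(V_y,\Phi_2)=-4\kappa-2\,\frac{d(c\bar v)}{dc}.$$

The magnitude of the left side is at most $4\sigma_v\sqrt{\nu/P}$. For any generator, therefore,

$$\sigma_v\ge\sqrt{\frac P\nu}\;\left|\kappa+\frac12\,\frac{d(c\bar v)}{dc}\right|.\tag{14}$$

No proportionality between $v_2$ and $\varepsilon_2$ has been assumed. If the O–O value $v_2\{2\}\lesssim0.07$ of Ref. [11] is taken to apply at $b=0$, Eqs. (3) and (14) limit the response of that generator to $|\kappa|\lesssim0.29$.

For the ellipticity the response can again be calculated. Under a shear, $M_0$ changes at the rate $\lambda_jM_0+M_0\lambda_j$. By Eq. (1), the first shear changes $\varepsilon_x$ at the rate $-2(1-2w^2/R^2-\varepsilon_x^2)$, and the second acts in the same way on $\varepsilon_y$. With $\bar\varepsilon$ and $\sigma_\varepsilon$ defined like $\bar v$ and $\sigma_v$,

$$\sqrt{\frac{\nu+\Delta}P}\;\sigma_\varepsilon\ \ge\ 1-\Big\langle\frac{2w^2}{R^2}\Big\rangle-\frac{\sigma_\varepsilon^2+\bar\varepsilon^2}2+\frac12\,\frac{d(c\bar\varepsilon)}{dc}.\tag{15}$$

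For covariant deposition, $w=\Delta=0$. Only shear covariance is needed here, so core–corona thresholds are allowed. At $b=0$ the result is $\varepsilon_2\{2\}\ge\sqrt{\nu+2}-\sqrt\nu$, as listed in Table I. For shell-model oxygen this is about 1% below the value $\sqrt{2/47}$ attained by $M\propto S$.

The fixed range matters for oxygen. With the estimates $\Delta\approx0.6A$ and $2w^2/R^2\approx0.1$, the Woods–Saxon bound falls from 0.238 to about 0.17.

Equation (15) also gives a test of fluctuation dominance that needs only the mean geometry. Take covariant deposition, and suppose that $c\bar\varepsilon$ does not decrease with $c$. If $\sigma_\varepsilon\le|\bar\varepsilon|$, then $\sqrt{\nu/P}\,|\bar\varepsilon|\ge1-\bar\varepsilon^2$. Fluctuations therefore supply more than half of $\langle\varepsilon_2^2\rangle$ whenever

$$|\bar\varepsilon|<\tfrac12\left(\sqrt{\nu/P+4}-\sqrt{\nu/P}\right).\tag{16}$$

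For shell-model nuclei and $P=1$, this threshold is 0.037 in Pb–Pb, 0.051 in Xe–Xe and 0.200 in O–O.

The averaged O–O overlap can be compared with this threshold in closed form. Let $a_0$ be the oscillator length. The form factor of $^{16}$O, corrected for centre-of-mass motion and folded with the nucleon width, is $(1-k^2a_0^2/8)\,e^{-k^2\ell^2/4}$, where $\ell^2=15a_0^2/16+2w^2$. In units of $\ell$, the mean thickness is proportional to $(h+r^2)e^{-r^2}$, with $h=2\ell^2/a_0^2-1\ge7/8$.

For $d=b/2\ell$, the binary-collision profile is $[(h+d^2+r^2)^2-4d^2x^2]\,e^{-2r^2}$. Its moments of $y^2-x^2$ and $r^2$ are proportional to $d^2/2$ and $(h+d^2)^2/2+h+3/4$. Maximizing their ratio over $d$ gives

$$\varepsilon_{\rm avg}=\frac{d^2}{(h+d^2)^2+2h+\frac32}\le\frac1{2h+2\sqrt{h^2+2h+\frac32}}\le\frac4{7+\sqrt{257}}<0.174.\tag{17}$$

The product $d^2\varepsilon_{\rm avg}$ increases with $d$. This geometry therefore passes the test (16) at every impact parameter with $P\ge3/4$. Identifying $\bar\varepsilon$ with $\varepsilon_{\rm avg}$ is the usual optical approximation; Eqs. (16) and (17) do not themselves depend on it.

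In the multiplicity classes of Sec. III A, the whole distribution of $\varepsilon_2$ is constrained, with no condition on the mean geometry. A singular $K$ gives $\varepsilon_2=1$ and satisfies the bounds below trivially, so take $K$ positive, with ellipticity $\varepsilon_K$. The matrix $K^{1/2}\Omega K^{1/2}$ is Wishart with scale matrix $K$. Integrating over its trace gives

$$\frac{d\Pr}{d\varepsilon_2}=\frac\nu\pi\,\varepsilon_2(1-\varepsilon_2^2)^{\nu-1}\left\langle\int_0^{2\pi}\frac{(1-\varepsilon_K^2)^{\nu+1/2}\,d\varphi}{(1-\varepsilon_K\varepsilon_2\cos\varphi)^{2\nu+1}}\right\rangle_K.\tag{18}$$

This is an exact mixture of the Elliptic Power laws of Ref. [10]. The exponent, a fit parameter there, is fixed here by the nucleus.

No choice of $K$ can make the fireball rounder in distribution. The argument is the one behind the unbiasedness of the sphericity test [20]. The map $\Omega\to K^{1/2}\Omega K^{1/2}$ preserves $d\Omega/(\det\Omega)^{3/2}$ and shifts $\ln\det\Omega$ by a constant. It therefore preserves the measure $d\mu=d^2\epsilon/(1-\epsilon^2)^{3/2}$ on shapes.

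The shapes of $\Omega$ that yield $\varepsilon_2\le r$ thus form a set with the same $\mu$-area as the disk $\epsilon\le r$. By Eq. (9), the probability density relative to $\mu$ is proportional to $(1-\epsilon^2)^{\nu+1/2}$, which decreases outward. Among sets of that area, the disk has the largest probability. It follows that

$$\Pr(\varepsilon_2>r)\ge(1-r^2)^\nu,\qquad\langle\varepsilon_2^{2m}\rangle\ge\binom{\nu+m}{m}^{-1}\quad(m=1,2,\dots).\tag{19}$$

For O–O, $\nu=23$, so $\langle\varepsilon_2^2\rangle\ge1/24$ and $\langle\varepsilon_2^4\rangle\ge1/300$ in every class.

These constants cannot be improved. If all nucleons participate equally, then $M\propto S+\frac A2\mathbf b\mathbf b^{\rm T}$. In the invariant class $\mathbf b^{\rm T}S^{-1}\mathbf b<\eta$, one has $\varepsilon_K\to0$ as $\eta\to0$, and Eq. (19) becomes an equality.

A core–corona threshold breaks dilation covariance, but part of the result survives. Hold $|\det g|$ fixed together with $u$ in the derivation of Eq. (8). The density of shapes relative to $\mu$ is then proportional to $\exp[-\sqrt{\det\Omega/(1-\epsilon^2)}]$, which still decreases outward. Since $S=GG^{\rm T}$ has the eigenvalues of $\Omega$, the same argument gives $\Pr(\varepsilon_2>r)\ge\Pr(\varepsilon_S>r)$ within the class, where $\varepsilon_S$ is the ellipticity of $S$.

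## IV. SUMMARY

The system-size trends reported in Ref. [11] have been supplemented by exact relations. Equations (10) and (14) bound the fluctuations of $[p_{\rm T}]$ and of elliptic flow for any generator and impact parameter. Equations (11) and (15) make the response explicit for covariant deposition and for the wounded-nucleon model with finite range.

For closed-shell nuclei and covariant deposition, the fireball factorizes in every multiplicity class into a universal nuclear part and an independent remainder. The optimal bound $\varepsilon_2\{2\}\ge(\nu+1)^{-1/2}$ behaves as $1.32A^{-2/3}$ at large $A$. The exponent found in Ref. [4] for linearized head-on size fluctuations thus governs an exact bound at all centralities. In O–O the bound is 0.204, which exceeds the largest ellipticity of the averaged binary-collision overlap.

The numerical bounds in Table I and the factorization assume covariance and the stated nuclear models, so they are not direct predictions for EPOS4. For that generator, the responses $\gamma$ and $\kappa$ remain to be computed from strained initial conditions. Particle yields, spectra and triangular flow have not been addressed.

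## REFERENCES

[1] W. Broniowski, M. Chojnacki and Ł. Obara, Phys. Rev. C **80**, 051902 (2009).

[2] J.-Y. Ollitrault, Phys. Rev. D **46**, 229 (1992).

[3] ALICE Collaboration, arXiv:2411.09334.

[4] J.-P. Blaizot and J.-Y. Ollitrault, arXiv:2609.24977.

[5] B. G. Zakharov, JETP Lett. **112**, 393 (2020).

[6] X. Fan and N. Borghini, arXiv:2612.38819.

[7] ALICE Collaboration, Phys. Rev. Lett. **137**, 082301 (2026); ATLAS Collaboration, Phys. Rev. C **113**, 045205 (2026); CMS Collaboration, Phys. Rev. Lett. **137**, 082302 (2026).

[8] R. Krupczak, N. Borghini and H. Roch, arXiv:2606.22558.

[9] T. Duguet, G. Giacalone, S. Jeon and A. Tichai, Phys. Rev. Lett. **135**, 182301 (2025); T. Duguet *et al.*, arXiv:2611.08122.

[10] L. Yan and J.-Y. Ollitrault, Phys. Rev. Lett. **112**, 082301 (2014); L. Yan, J.-Y. Ollitrault and A. M. Poskanzer, Phys. Rev. C **90**, 024903 (2014).

[11] S. K. Malik, F. U. Haider, P. Bhagat, A. Bhasin and R. Gupta, arXiv:2608.10578.

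[12] C. R. Rao, Bull. Calcutta Math. Soc. **37**, 81 (1945); H. Cramér, *Mathematical Methods of Statistics* (Princeton University Press, 1946).

[13] S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994).

[14] G. Rosensteel and D. J. Rowe, Phys. Rev. Lett. **38**, 10 (1977); D. J. Rowe, Rep. Prog. Phys. **48**, 1419 (1985).

[15] J. S. Moreland, J. E. Bernhard and S. A. Bass, Phys. Rev. C **92**, 011901 (2015).

[16] S. Prasad, arXiv:2611.10914.

[17] R. O'Donnell and R. A. Servedio, SIAM J. Comput. **37**, 827 (2007).

[18] J. Wishart, Biometrika **20A**, 32 (1928).

[19] F. G. Gardim, G. Giacalone, M. Luzum and J.-Y. Ollitrault, Nature Phys. **16**, 615 (2020).

[20] L. J. Gleser, Ann. Math. Statist. **37**, 464 (1966).
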